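# A short proof of duality for quantum optimal transport with convex regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo, Gerolin, Monina and Portinale proved duality and characterized the optimizers for finite-dimensional quantum optimal transport with a convex regularizer, both balanced and unbalanced. We give a short, self-contained proof. In the unbalanced problem, the optimal potentials are read off from the logarithms of the marginals of any minimizer. One inequality then lets the penalty tend to infinity, which proves the balanced theorem and the convergence theorem together. The proof uses no separation or minimax theorem, no derivative of a matrix function, and no smoothing of the regularizer.

## 1. The theorem

All matrices are Hermitian. We write $\langle A,B\rangle=\operatorname{Tr}AB$ and $\|A\|^2=\langle A,A\rangle$. Fix:

- a number $\varepsilon>0$ and a cost matrix $C$ on $\mathbb C^{d_1}\otimes\mathbb C^{d_2}$;
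- positive definite matrices $\rho_i$ on $\mathbb C^{d_i}$, for $i=1,2$;
- a continuous convex function $\varphi:[0,\infty)\to\mathbb R$ with $\varphi(x)/x\to\infty$ as $x\to\infty$.

The conjugate $\psi(w)=\max_{x\ge0}(xw-\varphi(x))$ is a finite convex function on $\mathbb R$.

For a pair of potentials $U=(U_1,U_2)$, with $U_i$ acting on $\mathbb C^{d_i}$, put
$$S_U=U_1\otimes I+I\otimes U_2,\qquad W_U=(S_U-C)/\varepsilon .$$
The marginals (partial traces) $P_iX$ are defined by $\langle S_U,X\rangle=\sum_i\langle U_i,P_iX\rangle$. A *shift* of $U$ is a pair $(U_1+cI,U_2-cI)$ with $c\in\mathbb R$. The *normalization* $\hat U$ is the shift whose second component has least eigenvalue $0$.

**Balanced problem.** Here we assume $\operatorname{Tr}\rho_1=\operatorname{Tr}\rho_2$ (in [1] both traces are $1$). Let $\Pi=\{X\ge0: P_1X=\rho_1,\ P_2X=\rho_2\}$ and
$$F(X)=\langle C,X\rangle+\varepsilon\operatorname{Tr}\varphi(X),\qquad D(U)=\sum_i\langle U_i,\rho_i\rangle-\varepsilon\operatorname{Tr}\psi(W_U).$$
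Shifts change neither $S_U$ nor $D(U)$.

**Unbalanced problem.** Here the traces are arbitrary. For $\alpha\ge0$ and $\eta>0$ let $E(\alpha|\eta)=\operatorname{Tr}(\alpha\log\alpha-\alpha\log\eta-\alpha+\eta)$. For $\tau\in(0,\infty)^2$ let $\rho_i^U=\exp(\log\rho_i-U_i/\tau_i)$ and
$$F_\tau(X)=F(X)+\sum_i\tau_iE(P_iX|\rho_i),\qquad D_\tau(U)=\sum_i\tau_i\operatorname{Tr}(\rho_i-\rho_i^U)-\varepsilon\operatorname{Tr}\psi(W_U).$$
By $\tau\to\infty$ we mean $\min(\tau_1,\tau_2)\to\infty$.

**Theorem.**

**(a)** $\min_{X\ge0}F_\tau=\max D_\tau$. Every minimizer $\Gamma^\tau$ has invertible marginals. The maximizer $U^\tau$ is unique, and
$$U_i^\tau=\tau_i\,(\log\rho_i-\log P_i\Gamma^\tau).\tag{1}$$

**(b)** If $\operatorname{Tr}\rho_1=\operatorname{Tr}\rho_2$, then $\min_\Pi F=\max D$. If moreover $\psi$ is strictly convex, the maximizer is unique up to shifts.

**(c)** If $\psi$ is differentiable, then in both problems the minimizer is unique and equals $\psi'(W_U)$ for every maximizer $U$.

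**(d)** If $\operatorname{Tr}\rho_1=\operatorname{Tr}\rho_2$, the value in (a) tends to the value in (b) as $\tau\to\infty$. The pairs $(\Gamma^\tau,\hat U^\tau)$ are bounded, and each of their limit points consists of a minimizer and a normalized maximizer for (b). Hence $\Gamma^\tau$ converges if $\psi$ is differentiable, and $\hat U^\tau$ converges if $\psi$ is strictly convex.

Parts (a)–(c) give the duality theorems of [1]: Theorem 2.3 (balanced), Theorem 2.5 (unbalanced) and Theorem 2.6 (nonsmooth). Part (d) gives items 2–4 of Theorem 2.7. Section 4 covers the degenerate cases allowed by the wording of [1], namely $\tau_i\in\{0,\infty\}$ and a jump of $\varphi$ at $0$. It also proves the other main results of [1], including convergence of the Sinkhorn iteration.

Two incidental phrases in the statements of [1] need correcting.

- The unbalanced minimizer need not have trace one. For $d_i=1$, $\rho_i=1$ and $\varphi(x)=x\log x-x+1$, it equals $e^{-C/(\varepsilon+\tau_1+\tau_2)}$.
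- It need not be unique for general $\varphi$. For $C=0$, $\varphi(x)=(x-1)_+^2$ and density matrices $\rho_i$, every element of $\Pi$ is a minimizer.

## 2. Earlier proofs and what is new

Feliciangeli, Gerolin and Portinale [2] treated the balanced problem for the von Neumann entropy. Gerolin and Monina [3] studied weak duality and Γ-convergence for its unbalanced version.

The general theorem is due to Caputo, Gerolin, Monina and Portinale [1]. Their proof fills four sections and an appendix:

1. They maximize $D$ using eigenvalue estimates. For smooth, strictly convex $\psi$, they recover the coupling through $(C,\psi,\varepsilon)$-transforms and the derivative of $\operatorname{Tr}\psi$.
2. They repeat this for $D_\tau$, with a second coercivity argument.
3. They reach nonsmooth $\psi$ by mollification, convergence of the conjugates, and Γ-convergence of both problems.
4. They study $\tau\to\infty$, using both duality theorems.

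The same authors and Pelikh [4] extend the balanced theorem to general linear constraints, again by studying dual maximizers, and give the optimality relation for nonsmooth $\psi$.

There is also an abstract route, noted in [4]. One applies the Fenchel–Rockafellar theorem [5, §31], using the formula for the conjugate of a trace function [6]. This leaves the existence of potentials to a separation theorem, and part (d) still needs its own argument.

**What is new is the proof.** For the unbalanced problem we define the potentials by (1) and verify them by one comparison along a segment (§3.3). This works directly for nonsmooth regularizers and singular minimizers. The passage to the limit (§3.4) then *is* the proof of the balanced theorem. These two steps replace the four stages above. Compared with the abstract route, they remove the separation theorem and the duality theory built on it, and they give (d) with no further work.

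Remark 2.9 of [1] asks whether the balanced theorem can be deduced from the unbalanced one, and points out that the $D_\tau$ are not equicoercive. Section 3.4 makes this deduction. Only a bound on $S_U$ is needed.

Several ingredients are known.

- The Lemma below is standard [6, 7], and identity (2) is the computation in the appendix of [1].
- The inequality $D_\tau\le D$ and its use to bound normalized potentials appear in [1, §§4, 6], after the balanced theorem has been proved.
- The commutative form of (1) is a known optimality condition [8]. Nenna, Pegon and Tocquec [9] also start from the primal minimizer in the commutative case, using the subdifferential sum rule.
- Obtaining multipliers from penalties is classical [10]. Korman, McCann and Seis [11] used quadratic penalties to avoid Hahn–Banach in transport duality.
- The segment argument is modelled on Minty's trick, and (10) is the usual bound on multipliers at a Slater point.

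No cited result is used in the proofs. We use the spectral theorem, compactness, elementary facts about convex functions of one variable, and continuity of $X\mapsto f(X)$ for continuous $f$.

## 3. Proof of the theorem

### 3.1. Young's inequality for traces

For $X\ge0$ and any $W$, put
$$Y(X,W)=\operatorname{Tr}\varphi(X)+\operatorname{Tr}\psi(W)-\langle X,W\rangle .$$

**Lemma.**

1. $Y\ge0$, and for every $W$ there is an $X\ge 0$ with $Y(X,W)=0$.
2. If $\psi$ is differentiable, then $Y(X,W)=0$ if and only if $X=\psi'(W)$.
3. If $\psi$ is strictly convex, then for each $X$ there is at most one $W$ with $Y(X,W)=0$.
4. $Y(X,W)$ is convex in $X$.

*Proof.* By definition, $\varphi(x)+\psi(w)\ge xw$. Write $x\sim w$ when equality holds. Every $w$ has such an $x$, and any such $x$ is the slope of a supporting line of $\psi$ at $w$.

Take orthonormal eigenbases with $Xe_j=x_je_j$ and $Wf_k=w_kf_k$. The numbers $|e_j^*f_k|^2$ sum to $1$ over either index, so
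$$Y(X,W)=\sum_{j,k}\big(\varphi(x_j)+\psi(w_k)-x_jw_k\big)\,|e_j^*f_k|^2 .\tag{2}$$
Thus $Y\ge0$, with equality exactly when $x_j\sim w_k$ for all $j,k$ with $e_j^*f_k\ne0$. Choosing $e_j=f_j$ and $x_j\sim w_j$ proves item 1.

If $\psi$ is differentiable, $x\sim w$ means $x=\psi'(w)$. The equality condition then says that $Xf_k=\psi'(w_k)f_k$ for all $k$, which is item 2.

If $\psi$ is strictly convex, each $x_j$ has at most one $w$ with $x_j\sim w$. The equality condition forces $We_j=we_j$ for this $w$, which proves item 3.

Finally, Jensen's inequality gives $\sum_j\varphi(g_j^*Xg_j)\le\operatorname{Tr}\varphi(X)$ for every orthonormal basis $(g_j)$, with equality for an eigenbasis. So $\operatorname{Tr}\varphi(X)$ is a maximum of convex functions of $X$, which proves item 4. ∎

For $\varphi(x)=x\log x-x$ we have $\psi=\exp$ and $Y(\alpha,\log\eta)=E(\alpha|\eta)$. Hence $E(\alpha|\eta)\ge0$, with equality exactly when $\alpha=\eta$.

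### 3.2. The duality gaps

Expanding the definitions gives
$$\varepsilon Y(X,W_U)=F(X)-\langle S_U,X\rangle+\varepsilon\operatorname{Tr}\psi(W_U),\tag{3}$$
$$\tau_iE(\alpha|\rho_i^U)=\tau_iE(\alpha|\rho_i)+\langle U_i,\alpha\rangle-\tau_i\operatorname{Tr}(\rho_i-\rho_i^U).\tag{4}$$
From (3), and from (4) with $\alpha=P_iX$ or $\alpha=\rho_i$, we get for all $X\ge0$ and all $U$
$$F(X)-D(U)=\varepsilon Y(X,W_U)+\sum_i\langle U_i,P_iX-\rho_i\rangle,\tag{5}$$
$$F_\tau(X)-D_\tau(U)=\varepsilon Y(X,W_U)+\sum_i\tau_iE(P_iX|\rho_i^U),\tag{6}$$
$$D(U)-D_\tau(U)=\sum_i\tau_iE(\rho_i|\rho_i^U)\ge0.\tag{7}$$
So weak duality holds: $F(X)\ge D(U)$ for $X\in\Pi$, and $F_\tau(X)\ge D_\tau(U)$ for $X\ge0$. In each problem it suffices to find one pair with no gap.

Also, (3) with $U=(I,0)$ gives a constant $K$ such that
$$F(X)\ge\operatorname{Tr}X-K\qquad(X\ge0).\tag{8}$$

### 3.3. The unbalanced problem

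By (8) and continuity, $F_\tau$ has a minimizer. Let $\Gamma$ be any minimizer.

For $Z\ge0$ with invertible marginals, define $U[Z]$ by
$$U[Z]_i=\tau_i(\log\rho_i-\log P_iZ).$$
Then $\rho_i^{U[Z]}=P_iZ$, so the entropy terms in (6) vanish at the pair $(Z,U[Z])$.

Let $X\ge0$ and $0<t<1$, and suppose that $Z_t=(1-t)\Gamma+tX$ has invertible marginals. Put $W_t=W_{U[Z_t]}$. By (6) and the minimality of $\Gamma$,
$$\varepsilon Y(\Gamma,W_t)\le F_\tau(\Gamma)-D_\tau(U[Z_t])\le F_\tau(Z_t)-D_\tau(U[Z_t])=\varepsilon Y(Z_t,W_t).$$
By convexity, $Y(Z_t,W_t)\le(1-t)Y(\Gamma,W_t)+tY(X,W_t)$. Therefore
$$Y(\Gamma,W_t)\le Y(X,W_t).\tag{9}$$
We use (9) twice.

*First take $X=\Gamma+I$.* Then $Z_t=\Gamma+tI$ has invertible marginals, and (9) reads
$$\operatorname{Tr}W_t\le\operatorname{Tr}\varphi(\Gamma+I)-\operatorname{Tr}\varphi(\Gamma).$$
On the other hand,
$$\varepsilon\operatorname{Tr}W_t=\text{const}-\tau_1d_2\log\det P_1Z_t-\tau_2d_1\log\det P_2Z_t .$$
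If a marginal of $\Gamma$ were singular, this would tend to $+\infty$ as $t\to0$. So both marginals are invertible, and $U=U[\Gamma]$ is defined.

*Next take $X$ with $Y(X,W_U)=0$,* as item 1 of the Lemma allows. The marginals $P_iZ_t\ge(1-t)P_i\Gamma$ are invertible, and $W_t\to W_U$ as $t\to0$. So (9) gives $Y(\Gamma,W_U)=0$. By (6), $F_\tau(\Gamma)=D_\tau(U)$.

Any maximizer $U'$ also has no gap with $\Gamma$. By (6), $\rho_i^{U'}=P_i\Gamma$, so $U'=U$. This proves (a).

### 3.4. The balanced problem

The matrix $\Gamma_0=\rho_1\otimes\rho_2/\operatorname{Tr}\rho_1$ lies in $\Pi$. Let $\delta>0$ be its least eigenvalue. Every $X$ in the ball $\|X-\Gamma_0\|\le\delta$ is positive semidefinite. Let $M$ be the maximum of $F$ on this ball.

The sum in (5) equals $\langle S_U,X-\Gamma_0\rangle$. Taking $X=\Gamma_0+\delta S_U/\|S_U\|$, or $X=\Gamma_0$ if $S_U=0$, gives
$$D(U)\le M-\delta\|S_U\|\qquad\text{for all }U.\tag{10}$$

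The eigenvalues of $S_U$ are the sums $a+b$ of an eigenvalue $a$ of $\hat U_1$ and an eigenvalue $b$ of $\hat U_2$. Since $b=0$ occurs, all these eigenvalues satisfy
$$|a|\le\|S_U\|,\qquad |b|\le2\|S_U\|.\tag{11}$$

Now let $(\Gamma^\tau,U^\tau)$ be an optimal pair from (a). By (7) and (10),
$$F(\Gamma^\tau)\le F_\tau(\Gamma^\tau)=D_\tau(U^\tau)\le D(U^\tau)=D(\hat U^\tau)\le M-\delta\|S_{U^\tau}\|.\tag{12}$$
Together with (8), this gives
$$\operatorname{Tr}\Gamma^\tau+\sum_i\tau_iE(P_i\Gamma^\tau|\rho_i)+\delta\|S_{U^\tau}\|\le M+K.\tag{13}$$
Every term on the left is nonnegative, and the right side does not depend on $\tau$. By (11), the pairs $(\Gamma^\tau,\hat U^\tau)$ are bounded.

Let $(\Gamma,U)$ be any limit point as $\tau\to\infty$. Then $U$ is normalized. By (13), $E(P_i\Gamma|\rho_i)=0$, so $\Gamma\in\Pi$. By (12), $F(\Gamma)\le D(U)$. Weak duality forces equality, so $\Gamma$ and $U$ are optimal and $\min_\Pi F=\max D$.

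The unbalanced value lies between $F(\Gamma^\tau)$ and $D(\hat U^\tau)$, so it converges to the balanced value.

### 3.5. Uniqueness and the formula for the minimizer

In either problem, let $\Gamma$ be any minimizer and $U$ any maximizer. There is no gap, so $Y(\Gamma,W_U)=0$ by (5) or (6).

If $\psi$ is differentiable, item 2 of the Lemma gives $\Gamma=\psi'(W_U)$. Fixing $U$ shows that $\Gamma$ is unique. This proves (c).

If $\psi$ is strictly convex, fix $\Gamma$. By item 3 of the Lemma, any two maximizers $U,U'$ have $S_{U-U'}=0$. By (11), $U-U'$ is a shift of $(0,0)$. This completes (b).

A bounded family with only one limit point converges, which completes (d). ∎

## 4. The remaining statements of [1]

Nothing in this section is needed for the Theorem.

### 4.1. The values $\tau_i\in\{0,\infty\}$

Theorem 2.6 of [1] asserts equality of the two values for all $\tau\in[0,\infty]^2$.

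If $\tau_i=0$, we drop the $i$-th term from the sums in $F_\tau$ and $D_\tau$ and set $U_i=0$. Section 3.3 applies with that index omitted. Allowing all $U_i\ge0$ gives the same value, since it only adds $\langle U_i,P_iX\rangle\ge0$ to the right side of (6).

If $\tau_i=\infty$, the $i$-th penalty becomes the constraint $P_iX=\rho_i$, and the $i$-th dual term becomes $\langle U_i,\rho_i\rangle$. For feasible $X$, identity (6) holds without its $i$-th entropy term. So $s:=\sup D_\tau\le\inf F_\tau$, and we may assume $s<\infty$.

Let $\tau^n$ be $\tau$ with each infinite entry replaced by $n$, and let $\Gamma^n$ minimize $F_{\tau^n}$. By (4) with $\alpha=\rho_i$, we have $D_{\tau^n}\le D_\tau$. Hence $F_{\tau^n}(\Gamma^n)=\max D_{\tau^n}\le s$. By (8), the $\Gamma^n$ are bounded, and $E(P_i\Gamma^n|\rho_i)\le(s+K)/n$ whenever $\tau_i=\infty$. Any limit point $\Gamma$ is therefore feasible and satisfies $F_\tau(\Gamma)\le s$.

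### 4.2. A jump of $\varphi$ at zero

Continuity of $\varphi$ is used in [1] but is not listed among its hypotheses. The duality theorems hold without it.

A finite convex $\varphi$ on $[0,\infty)$ can be discontinuous only by having $\varphi(0)>\varphi(0+)$. Resetting $\varphi(0)$ to $\varphi(0+)$ leaves $\psi$ unchanged and lowers $F$ only at singular matrices. Every feasible matrix is a limit of positive definite feasible matrices, obtained by mixing it with a feasible multiple of $\rho_1\otimes\rho_2$. So the primal infimum is unchanged, and it equals the dual value.

If $\psi$ is strictly convex and $C^1$, then $\psi'$ is nonnegative and strictly increasing on $\mathbb R$, hence positive. So $\psi'(W_U)$ is positive definite and remains the unique minimizer.

### 4.3. Γ-convergence (Theorem 2.7, item 1)

Let $X^\tau\to X$ as $\tau\to\infty$. Then $F_\tau(X^\tau)\ge F(X^\tau)\to F(X)$, and $F_\tau(X^\tau)\to\infty$ if $X\notin\Pi$. Also $F_\tau=F$ on $\Pi$. So $F_\tau$ Γ-converges to the function equal to $F$ on $\Pi$ and to $+\infty$ elsewhere.

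For the dual, (7) gives
$$0\le D(U)-D_\tau(U)\le\sum_i\tau_i\big(E(\rho_i|\rho_i^U)+E(\rho_i^U|\rho_i)\big)=\sum_i\langle U_i,\rho_i-\rho_i^U\rangle .$$
The right side tends to $0$ uniformly on bounded sets. Since $D$ is continuous, $-D_\tau$ Γ-converges to $-D$.

### 4.4. Convergence of the transforms (Theorem 2.8)

Let $\psi$ be strictly convex. The transforms $T(A)$ and $T_\tau(A)$ are the maximizers of $D(A,\cdot)$ and $D_\tau(A,\cdot)$. They do not depend on $\rho_1$, so we may assume that the traces are equal. They exist by (7) and (10).

For uniqueness, let $W'\ne W''$ have midpoint $W$, and choose $X$ with $Y(X,W)=0$. By item 3 of the Lemma,
$$\operatorname{Tr}\psi(W')+\operatorname{Tr}\psi(W'')-2\operatorname{Tr}\psi(W)=Y(X,W')+Y(X,W'')>0 .$$
So $\operatorname{Tr}\psi$ is strictly convex, and so is $\operatorname{Tr}\exp$. Both functions being maximized are therefore strictly concave.

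Now let $A^\tau\to A$ as $\tau\to\infty$, and put $B^\tau=T_\tau(A^\tau)$. By (7) and §4.3,
$$D(A^\tau,B^\tau)\ge D_\tau(A^\tau,B^\tau)\ge D_\tau(A^\tau,T(A))\longrightarrow D(A,T(A)).$$
By (10), $B^\tau$ is eventually bounded. Each limit point maximizes $D(A,\cdot)$, so $B^\tau\to T(A)$. The transforms in the other variable are treated symmetrically.

### 4.5. The Sinkhorn iteration (Theorem 2.4)

Let $\psi$ be strictly convex and $C^1$, let $\operatorname{Tr}\rho_i=1$, and write $\Gamma_U=\psi'(W_U)\ge0$. Start from any $U^0$. Obtain $U^n$ from $U^{n-1}$ by maximizing $D$ in the second variable, then in the first, and then normalizing. We show that $U^n$ converges to the normalized maximizer, and that the $\Gamma_{U^n}$, $n\ge1$, are density matrices converging to the minimizer.

*If $U$ maximizes $D$ in its $i$-th variable, then $P_i\Gamma_U=\rho_i$.* Let $U'$ be $U$ with $U_i$ replaced by $U_i+tA$, where $t>0$. Apply (5) with $X=\Gamma_{U'}$ to both $U$ and $U'$. Since $Y(X,W_{U'})=0$, subtracting gives
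$$0\ge D(U')-D(U)\ge t\,\langle A,\rho_i-P_i\Gamma_{U'}\rangle .$$
Divide by $t$ and let $t\to0$. As $A$ is arbitrary, the claim follows. In particular $P_1\Gamma_{U^n}=\rho_1$ for $n\ge1$, so $\Gamma_{U^n}$ is a density matrix.

The values $D(U^n)$ are nondecreasing. By (10) and (11), they have a finite limit $L$ and the sequence $(U^n)$ is bounded. For all $A,B$ and $n\ge1$,
$$D(A,U_2^n)\le D(U^n)\le L,\qquad D(U_1^n,B)\le D(U^{n+1})\le L .$$
Any limit point $U$ has $D(U)=L$, so it maximizes $D$ in each variable separately. By the claim, $\Gamma_U\in\Pi$, and then $F(\Gamma_U)=D(U)$ by (5). So $U$ is the unique normalized maximizer. Hence $U^n\to U$, and $\Gamma_{U^n}$ converges to the unique minimizer $\Gamma_U$. ∎

## References

1. E. Caputo, A. Gerolin, N. Monina, L. Portinale, *Quantum optimal transport with convex regularization*, J. Funct. Anal. 290 (2026), 111262; arXiv:2409.03698. Numbering and wording refer to the arXiv version.
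2. D. Feliciangeli, A. Gerolin, L. Portinale, *A non-commutative entropic optimal transport approach to quantum composite systems at positive temperature*, J. Funct. Anal. 285 (2023), 109963.
3. A. Gerolin, N. Monina, *Non-commutative optimal transport for semi-definite positive matrices*, arXiv:2309.04846.
4. E. Caputo, A. Gerolin, N. Monina, P. Pelikh, L. Portinale, *Quantum thermodynamics and semidefinite programming: regularization and algorithms*, arXiv:2602.23144.
5. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
6. A. S. Lewis, *Convex analysis on the Hermitian matrices*, SIAM J. Optim. 6 (1996), 164–177.
7. E. Carlen, *Trace inequalities and quantum entropy: an introductory course*, Contemp. Math. 529 (2010), 73–140.
8. M. Liero, A. Mielke, G. Savaré, *Optimal entropy-transport problems and a new Hellinger–Kantorovich distance between positive measures*, Invent. Math. 211 (2018), 969–1117.
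9. L. Nenna, P. Pegon, L. Tocquec, *Convergence rates for regularized unbalanced optimal transport: the discrete case*, arXiv:2507.07917.
10. E. J. McShane, *The Lagrange multiplier rule*, Amer. Math. Monthly 80 (1973), 922–925.
11. J. Korman, R. J. McCann, C. Seis, *A penalization approach to linear programming duality with application to capacity constrained transport*, arXiv:1309.3022.
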